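\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{\textbf{Ideals of polynomial rings and universality of regular $t$-balanced Cayley maps on abelian $p$-groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
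Chen listed the regular $t$-balanced Cayley maps on abelian 2-groups by valence and underlying group, and reduced the case of odd primes to an open problem on ideals of $\Z_{p^k}[x]$. These ideals can be listed with free parameters when either the valence or the group is prescribed. We prove that prescribing both is as hard as counting points on arbitrary varieties. For any system of polynomial equations over $\Z$ and all large $p$, the number of solutions modulo $p$ is a fixed linear combination, with coefficients rational in $p$, of numbers of $2p^r$-valent regular balanced Cayley maps on abelian $p$-groups. In particular, these numbers are not PORC in general.
\end{abstract}

\section{Introduction}

Let $\Omega$ be an inverse-closed generating set of a finite group $\Gamma$, not containing the identity, and let $\rho$ be a cyclic permutation of $\Omega$. Ordering the arcs at each vertex of the Cayley graph according to $\rho$ embeds the graph in a closed oriented surface. The result is the \emph{Cayley map} $\mathcal{CM}(\Gamma,\Omega,\rho)$, of \emph{valence} $|\Omega|$. It is \emph{regular} if its orientation-preserving automorphisms are transitive on arcs, and \emph{$t$-balanced} if $\rho(\omega)^{-1}=\rho^t(\omega^{-1})$ for all $\omega\in\Omega$. For $t=1$ it is called \emph{balanced}. We write RBCM$_t$ for a regular $t$-balanced Cayley map, and $B(\Gamma,m)$ for the number of isomorphism classes of $m$-valent maps that are RBCM$_t$'s on $\Gamma$ for some $t$.

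\begin{prob}\label{prob}
Given a finite abelian group $\Gamma$ and an integer $m$, list the $m$-valent RBCM$_t$'s on $\Gamma$, and find $B(\Gamma,m)$.
\end{prob}

Conder, Jajcay and Tucker \cite{CJT1,CJT2} (2007) studied which abelian groups have regular Cayley maps, and classified the RBCM$_{-1}$'s on them. Conder and Tucker \cite{CT} (2014) classified all regular Cayley maps on cyclic groups. Du, Yu and Luo \cite{DYL} (2022) classified and enumerated those on elementary abelian groups. Chen \cite{Ch} (2014) translated Problem \ref{prob} into commutative algebra and solved it for abelian 2-groups. What remained was \cite[Problem 3.9]{Ch}: for $p$ odd, determine the ideals of $\Z_{p^k}[x]$ containing a given primary factor of $x^n-1$. In the case needed for 2-groups, the ideals form a short list, from which the additive groups of the quotients can be read off \cite[Theorem 3.7, Remark 3.8]{Ch}.

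The ideals in Chen's problem are also cyclic codes over Galois rings, and ideals of $p$-adic group rings. For $k=2$ they were determined by Kiah, Leung and Ling \cite{KLL} (2008). Solomon \cite{So} (1977) and Reiner \cite{Rei} (1980) counted them by index for small cyclic groups. For the group of order $p$, see also Guedri and Guerboussa \cite{GG} (2025) and Lynch \cite{Ly} (2026).

In this paper we show that the situation for odd $p$ is entirely different from that for 2-groups. For partitions $\lambda,\mu$, put $a=\mu_1+1$ and
\begin{align}\label{eq:group}
\Gamma_{p,r}(\lambda,\mu)=\prod_{i=1}^{\ell(\lambda)}\Z_{p^{a+\lambda_i}}\times\prod_{i=1}^{\ell(\mu)}\Z_{p^{a-\mu_i}}\times(\Z_{p^a})^{p^r-\ell(\lambda)-\ell(\mu)} .
\end{align}
This group differs from a homocyclic group of rank $p^r$ in a bounded number of factors. Our main result, Theorem \ref{thm:main}, says the following. For every system $X$ of polynomial equations over $\Z$, there are finitely many pairs $(\lambda^i,\mu^i)$ and rational functions $A_i$ such that
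$$|X(\F_p)|=\sum_iA_i(p)\,B\big(\Gamma_{p,r}(\lambda^i,\mu^i),2p^r\big)$$
for all large $p$ and $r$. Hence no finite collection of polynomials in $p$ gives these numbers (Corollary \ref{cor}). In particular they are not PORC, that is, polynomial on residue classes. The same phenomenon occurs in Chen's problem for each fixed odd prime.

In Section 2 we pass from maps to ideals, and give lists without repetition for a given group and for a given valence. In Section 3 we show that the numbers $B(\Gamma_{p,r}(\lambda,\mu),2p^r)$ determine all joint moments of the numbers of principal ideals of given types in $\widehat\Z_p[T]/(g)$, for a random polynomial $g$. In Section 4 we use these moments to impose arbitrary equations on the roots of $g$.

The form of the main theorem follows Belkale and Brosnan \cite{BB}, and its last step is a von Staudt construction, as in Mn\"ev's theorem \cite{Mn}. Non-PORC counts are known for non-abelian $p$-groups \cite{dSV} and for ideals of free nilpotent Lie rings \cite{dSL}. Inversion in a Hall algebra is a standard device; see, for example, \cite{Re}.

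\medskip
\textbf{Notational convention}

Throughout, $p$ is an odd prime and $q$ is a power of $p$. Let $W$ be the unramified extension of the $p$-adic integers $\widehat\Z_p$ with residue field $\F_q$, and let $\val$ be its valuation. Put $R=W[[T]]$, a regular local ring of dimension two with maximal ideal $\m=(p,T)$. A polynomial in $W[T]$ is \emph{distinguished} if it is monic and its other coefficients lie in $pW$. ``Random'' refers to Haar measure.

A partition $\mu$ has $\ell(\mu)$ parts, sum $|\mu|$ and largest part $\mu_1$ (zero if $\mu=\emptyset$). A finite $R$-module $Z$ has \emph{type} $\mu$ if $Z\cong\bigoplus_iW/p^{\mu_i}$ over $W$. Its dual is $Z^\vee=\Hom_W(Z,W[1/p]/W)$. Let $C_\mu$ be the set of ideals $J\le R$ such that $R/J$ has type $\mu$. The symbols $\Hom$, $\Sur$, $\Inj$ denote sets of all, surjective and injective $R$-homomorphisms.

Put $f_r=(1+T)^{p^r}-1$, $\Lambda_r=R/(f_r)$ and $\Phi_j=f_j/f_{j-1}$. Then $\Phi_j\equiv p\pmod{f_{j-1}}$, so $f_j\in\m^{j+1}$.

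\section{Regular balanced Cayley maps on abelian $p$-groups and ideals of $R$}

Let $n=p^rn'$ with $p\nmid n'$, and let $\psi$ be an irreducible factor of $x^{n'}-1$ modulo $p$. The quotient of $\Z_{p^k}[x]$ by the Hensel lift of $\psi^{p^r}$ is $\Lambda_r/(p^k)$, with $q=p^{\deg\psi}$ and $x=\zeta(1+T)$ for a suitable root of unity $\zeta\in W$. So Chen's problem asks for the ideals of $R$ containing $f_r$ and $p^k$.

\begin{prop}\label{prop:maps}
Let $q=p$ and $r\ge1$. If $\Gamma$ is an abelian $p$-group of type $\nu$ and of rank greater than $p^{r-1}$, then $B(\Gamma,2p^r)$ is the number of ideals in $C_\nu$ containing $f_r$.
\end{prop}

\begin{proof}
A group having an unbalanced RBCM$_t$ has a subgroup of index 2 \cite{CJT2}, so the maps in question are balanced. Then $\rho$ extends to an automorphism $x$ of $\Gamma$ \cite{SS}, and $x^{p^r}=-1$. As in \cite[Theorem 2.1]{Ch}, we may therefore write $\Gamma=\Z[x]/Q$, with $x^{p^r}+1\in Q$ and $\Omega=\{x^i\}$.

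The substitution $x=-(1+T)$ turns these ideals $Q$ into the ideals in $C_\nu$ containing $f_r$. None of the latter contains $f_{r-1}$, because of the rank, so each gives a map of valence exactly $2p^r$. Finally, the automorphism group $\Gamma\rtimes\langle x\rangle$ of the map has commutator subgroup $(x-1)\Gamma=\Gamma$, and the rotation about a vertex acts on it as $x$. Hence the map determines $Q$.
\end{proof}

We first prescribe only the group. The following is a form of the canonical basis of Szekeres \cite{Sz}.

\begin{lem}\label{lem:cell}
Let $d_1,\ldots,d_a\ge0$, and let $\mu$ have $d_l$ parts equal to $l$. Choose $u_{li}\in R$ $(1\le l<i\le a)$ independently at random, and define $\gamma_a=p^a,\gamma_{a-1},\ldots,\gamma_0$ by
\begin{align}\label{eq:rel}
p\gamma_{l-1}=T^{d_l}\gamma_l+\sum_{i>l}u_{li}\gamma_i\qquad(1\le l\le a).
\end{align}
Then $J=(\gamma_0,\ldots,\gamma_a)$ is uniformly distributed on $C_\mu$, and {\rm(\ref{eq:rel})} is a presentation of the $R$-module $J$. Moreover, $|C_\mu|=q^{|\mu|-\ell(\mu)}$.
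\end{lem}

\begin{proof}
Put $v_l=d_{l+1}+\cdots+d_a$, and write $J_l=(J:p^l)$ for an ideal $J$. Then $J\in C_\mu$ if and only if $J_a=R$ and $J_l+pR=(p,T^{v_l})$ for all $l<a$.

Suppose $J_l$ has been chosen, together with $g_l\in J_l$ congruent to $T^{v_l}$ modulo $p$. The possibilities for $J_{l-1}$ are the ideals $(g_{l-1})+pJ_l$, where $g_{l-1}=T^{d_l}g_l+pw$ and $w\in J_{l+1}$. Each of these has $(J_{l-1}:p)=J_l$, since $R/pR$ is a domain. Two choices of $w$ give the same ideal exactly when they agree modulo $J_l$. So there are $|J_{l+1}/J_l|=q^{v_l}$ possibilities, and they are equally likely for random $w$. Putting $\gamma_l=p^lg_l$ gives (\ref{eq:rel}), the uniform distribution and the value of $|C_\mu|$.

The maximal minors of the matrix of (\ref{eq:rel}) are $\pm\gamma_0,\ldots,\pm\gamma_a$, and they generate an ideal of finite index. So (\ref{eq:rel}) is a presentation, by the Hilbert--Burch theorem \cite[\S1.4]{BH}.
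\end{proof}

Next we prescribe only the valence, by iterating a fibre product construction in the manner of Reiner \cite{Rei}. Put $V_j=\Lambda_j[1/p]$, so that $V_j=V_{j-1}\times(R/\Phi_j)[1/p]$. Starting from $L_0=W$, choose for $j=1,\ldots,r$ an integer $m_j$ and an element $c_j$ of the $p^{j-1}$-dimensional $\F_q$-space $p^{-1}L_{j-1}/L_{j-1}$, and set
$$L_j=L_{j-1}+R\,(c_j,T^{m_j})\subset V_j.$$
Let $L$ be the unique multiple of $L_r$ by a power of $p$ that lies in $\Lambda_r$ but not in $p\Lambda_r$.

\begin{prop}\label{prop:list}
As $n\ge0$ and the $m_j,c_j$ vary, $p^nL$ runs exactly once through the ideals of finite index in $\Lambda_r$.
\end{prop}

\begin{proof}
The ring $R/\Phi_j$ is a discrete valuation ring with uniformizer $T$. So a full $R$-lattice in $V_j$ has the form $L'+R(c,T^m)$, where $L'$ is its intersection with $V_{j-1}$, and $m$ and $c+L'$ are unique. Since $\Phi_j$ acts as $p$ on $V_{j-1}$, the only condition on $c$ is $pc\in L'$. Every lattice in $V_r$ has a unique multiple by a power of $p$ that meets $V_0$ in $W$, and the assertion follows.
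\end{proof}

This lists the ideals in Chen's problem for all $k$ at once, but it does not sort them by type. For small rank the sorting is easy.

\begin{exmp}\label{ex}
Let $\ell(\nu)\le p-2$, and let $v_l$ be the number of parts of $\nu$ exceeding $l$. Modulo $J\in C_\nu$ we have $T^{p-1}\in p\m$, so each $\Phi_j$ is $p$ times a unit. Thus $f_r\in J$ if and only if $T\in(J:p^r)$. By the proof of Lemma \ref{lem:cell}, there are $q^{v_1+\cdots+v_r}$ such ideals if $v_r\le1$, and none otherwise.
\end{exmp}

\section{Ideals of the ring $\Lambda_r$ with a given quotient group}

\subsection{Gluing}

For partitions $\lambda,\mu$, put
$$S(\lambda,\mu)=\sum_{J\in C_\mu}\ \sum_{K\in C_\lambda}\big|\Hom\big((R/J)^\vee,R/K\big)\big|,$$
a function of $q$. Let $\nu_r(\lambda,\mu)$ be the type of the group (\ref{eq:group}).

\begin{prop}\label{prop:glue}
If $r\ge2(|\lambda|+|\mu|)$, then exactly $S(\lambda,\mu)$ ideals in $C_{\nu_r(\lambda,\mu)}$ contain $f_r$.
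\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_r$, $a=\mu_1+1$ and $s=|\lambda|+|\mu|$. Every ideal in $C_\lambda$ or $C_\mu$ contains $\m^s$, hence $f_s$, and may be regarded as an ideal of $\Lambda$. The group ring $\Lambda/p^a\Lambda$ is self-injective. So taking annihilators is a bijection $J\mapsto J^\perp$ on its ideals, with $J^\perp\cong(\Lambda/J)^\vee$, and the quotient by $J^\perp$ is dual to $J/p^a\Lambda$.

It follows that an ideal $I\le\Lambda$ has quotient of type $\nu_r(\lambda,\mu)$ if and only if $K=(I:p^a)$ lies in $C_\lambda$ and the image of $I$ modulo $p^a$ is $J^\perp$ for some $J\in C_\mu$. Fix $J$ and $K$, and let $I'\le\Lambda$ be the preimage of $J^\perp$. The corresponding ideals $I$ are given by the complements to $p^a\Lambda/p^aK\cong R/K$ in $I'/p^aK$. If there is one, their number is $|\Hom(J^\perp,R/K)|$.

To find one, put $h=f_r/f_s$. Then $h\equiv p^{r-s}\pmod{f_s}$, so $h\in K$. Also $J^\perp\subset(f_s)^\perp$, which is generated by $h$. Hence $I=(I'\cap h\Lambda)+p^aK$ has image $J^\perp$. Since $\Lambda/h\Lambda$ is torsion-free, $h\Lambda\cap p^a\Lambda=p^ah\Lambda\subset p^aK$. Therefore $I\cap p^a\Lambda=p^aK$.
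\end{proof}

From now on, two objects depending on the odd prime power $q$ are identified if they agree for all large $q$. The field $\K=\mathbb{Q}(z)$ acts on functions of $q$ by evaluation at $z=q$. Let $\mathcal{M}$ be the $\K$-span of the functions $S(\lambda,\mu)$. It contains $S(\emptyset,\emptyset)=1$. Our aim is to prove that it contains $|X(\F_q)|$ for every $X$.

\subsection{A Hall algebra}

Fix a bound $\ell_0$. Let $\mathcal{H}$ consist of the families, indexed by $q$, of rational-valued functions on isomorphism classes of $R$-modules of length at most $\ell_0$. It is an associative $\K$-algebra under the product
$$(\varphi*\chi)(Z)=\sum_{U\le Z}\varphi(U)\chi(Z/U).$$
Let $\one_k$ be the indicator function of length $k$, and let $\one=\sum_k\one_k$. The identity is $\one_0$. If $\varphi(0)=1$, then $\varphi-\one_0$ is nilpotent, so $\one_0$ and $\varphi^{-1}$ are polynomials in $\varphi$ without constant term. The formula $(\theta\varphi)(Z)=|Z|\varphi(Z)$ defines an automorphism $\theta$ of $\mathcal{H}$. Put
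$$\sigma_\mu(Z)=\sum_{J\in C_\mu}|\Sur(J,Z)|,\qquad\iota_\mu(Z)=\sum_{J\in C_\mu}|\Inj(Z,R/J)|.$$

\begin{lem}\label{lem:sigma}
The $\K$-span $\mathcal{S}$ of the $\sigma_\mu$ is closed under multiplication.
\end{lem}

\begin{proof}
For a sequence $d$ as in Lemma \ref{lem:cell}, let $s_d(Z)$ be the expected number of generating tuples $(\eta_0,\ldots,\eta_a)$ of $Z$ that satisfy the relations (\ref{eq:rel}). Thus $s_d=\sigma_\mu/|C_\mu|$.

Take two sequences $d'=(d'_1,\ldots,d'_{b-1})$ and $d''$. We may assume that $d'$ ends with at least $\ell_0$ zeros, since appending zeros does not change the partition. Let $d(k)$ be the concatenation $(d',k,d'')$. We claim that
\begin{align}\label{eq:prod}
s_{d''}*s_{d'}=\sum_{k=0}^{\ell_0}w_k\,s_{d(k)},
\end{align}
where $w_k=(1-q^{-1})q^{-k}$ for $k<\ell_0$, and $w_{\ell_0}=q^{-\ell_0}$.

The relations of $d(k)$ with $l>b$ are those of $d''$ on $\eta_b,\ldots,\eta_a$. Fix such elements, and let them generate $U$. Let $U'$ be generated by $\eta_{b+1},\ldots,\eta_a$. Modulo $U$, the relations with $l<b$ are those of $d'$ on $\eta_0,\ldots,\eta_{b-1}$. So fix also a generating tuple of $Z/U$ satisfying them. It is a surjection $J'\to Z/U$, where $J'$ is the ideal belonging to $d'$. Because of the trailing zeros, the last generator $p^{b-1}$ of $J'$ lies in $p^{\ell_0}J'$. Hence $\eta_{b-1}$ must lie in $U$.

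We now count the lifts of this tuple to $Z$. There are $|U|^{b-1}$ choices for $\eta_0,\ldots,\eta_{b-2}$. Each relation with $l<b$ holds with probability $|U|^{-1}$, independently, since $\sum_{i\ge b}u_{li}\eta_i$ is uniform on $U$. The relation with $l=b$ holds with probability $|U'|^{-1}$ if $p\eta_{b-1}\equiv T^k\eta_b\pmod{U'}$, and fails otherwise.

The module $M=U/U'$ is generated by $\eta_b$, so $M/pM\cong\F_q[T]/(T^h)$ for some $h\le\ell_0$. The congruence has $|U'|q^h$ solutions $\eta_{b-1}\in U$ if $k\ge h$, and none if $k<h$. So the expected number of lifts is $q^h$ or $0$ accordingly. Since $\sum_{k\ge h}w_k=q^{-h}$, this proves (\ref{eq:prod}).
\end{proof}

\begin{lem}\label{lem:iota}
The $\K$-span $\mathcal{I}$ of the $\iota_\mu$ is a subalgebra containing every $\one_k$.
\end{lem}

\begin{proof}
The free resolution (\ref{eq:rel}) gives $|\Hom(J,Z)|=|Z|\,|\Ext^1(J,Z)|$. By local duality \cite[\S3.5]{BH},
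$$\Ext^1(J,Z)\cong\Ext^2(R/J,Z)\cong(R/J)^\vee\otimes_RZ\cong\Hom(Z,R/J)^\vee .$$
Sorting homomorphisms by their images and kernels, we obtain
\begin{align}\label{eq:dual}
\sigma_\mu*\one=\theta(\one*\iota_\mu).
\end{align}
For $\mu=\emptyset$ this says $\sigma_\emptyset*\one=\theta\one$. Therefore $\theta\iota_\mu=\one^{-1}*\sigma_\emptyset^{-1}*\sigma_\mu*\one$. By Lemma \ref{lem:sigma}, $\sigma_\emptyset$ is a unit of the algebra $\mathcal{S}$. So $\theta\mathcal{I}=\one^{-1}*\mathcal{S}*\one$, and $\mathcal{I}$ is a subalgebra.

Let $\sigma_{n,k}$ be the restriction of $\sum_{|\mu|=n}\sigma_\mu$ to modules of length $k$; it is zero for $n<0$. An injection $Z\to R/J$ is the same as an ideal $J'$ together with a surjection $J'\to Z$ having kernel $J$. Hence
$$\sum_{|\mu|=n}\iota_\mu=\sum_{k\le n}\sigma_{n-k,k}.$$
Summing (\ref{eq:dual}) over $|\mu|=n$ and restricting to length $k$ gives
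$$\sum_{j=0}^k\sigma_{n,j}*\one_{k-j}=q^k\sum_{j=0}^k\one_{k-j}*\sigma_{n-j,j}.$$
Here $\sigma_{n,0}\in\K\one_0$, by Lemma \ref{lem:cell}. Let $\mathcal{H}_k$ be the subalgebra generated by $\one_0,\ldots,\one_k$. Induction on $k$, and then on $n$, shows that $\sigma_{n,k}\in\mathcal{H}_k$. The case $n=0$ shows that $\sigma_{0,k}\in(q^k-1)\one_k+\mathcal{H}_{k-1}$ for $k\ge1$. Thus
$$\sum_{|\mu|=n}\iota_\mu\in(q^n-1)\one_n+\mathcal{H}_{n-1}\qquad(1\le n\le\ell_0),$$
and $\one_n\in\mathcal{I}$ follows by induction.
\end{proof}

\subsection{Moments of numbers of principal ideals}

For a distinguished polynomial $g$, let $N_\mu(g)$ be the number of principal ideals $I$ of $A=R/(g)$ such that $A/I$ has type $\mu$.

\begin{thm}\label{thm:moment}
Let $e\ge1$, and let $\mu^1,\ldots,\mu^n$ be nonempty partitions. The expectation of $\prod_iN_{\mu^i}(g)$, for a random distinguished polynomial $g$ of degree $e$, belongs to $\mathcal{M}$.
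\end{thm}

\begin{proof}
We may assume that $n\ge1$ and $\ell(\mu^i)\le e$. Put $L=\sum_i(\mu^i_1+1)$ and $\ell_0=eL$. Let $\lambda$ have $e$ parts equal to $L$. The ideals in $C_\lambda$ are the ideals $(g,p^L)$, with $g$ distinguished of degree $e$ and taken modulo $p^L$. The modules $Z_g=R/(g,p^L)$ are self-dual, so
$$S(\lambda,\mu)=\sum_g\sum_{J\in C_\mu}|\Hom(Z_g,R/J)|=\sum_g(\one*\iota_\mu)(Z_g).$$
By Lemma \ref{lem:iota}, $\one*\mathcal{I}=\mathcal{I}$. Hence $\sum_g\varphi(Z_g)\in\mathcal{M}$ for every $\varphi\in\mathcal{I}$.

Let $\kappa^1,\ldots,\kappa^{2n}$ be the sequence $\mu^1,(1^e),\mu^2,(1^e),\ldots,\mu^n,(1^e)$, and take
$$\varphi=\one_k*\iota_{\kappa^{2n}}*\cdots*\iota_{\kappa^1},\qquad k=eL-\sum_j|\kappa^j|.$$
The function $\iota_\kappa$ vanishes on modules of length greater than $|\kappa|$. On modules of length $|\kappa|$, it is $(1-q^{-1})q^{|\kappa|}$ times the indicator function of the cyclic modules of type $\kappa$. So, up to a nonzero factor in $\K$, $\varphi(Z_g)$ is the number of chains of ideals
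$$A=I_0\supset I_1\supset\cdots\supset I_{2n}$$
in which $I_{j-1}/I_j$ is cyclic of type $\kappa^j$. (Every such chain has $p^LA\subset I_{2n}$.)

Each $I_j$ is free of rank $e$ over $W$. A step of type $(1^e)$ therefore forces $I_{2i}=pI_{2i-1}$. By Nakayama's lemma, this step is possible exactly when $I_{2i-1}$ is principal, and then $I_{2i}\cong A$. So the number of chains is $\prod_iN_{\mu^i}(g)$.
\end{proof}

\section{Counting points on varieties with Cayley maps}

Fix $n\ge1$. Put $n_c=100^c$ for $1\le c\le n$, and $e=\sum_c(n_c+2)$. Let $\mathcal{T}$ be the $\K$-algebra of functions of $q$ and $g$ generated by the $N_\mu$, where $g$ is distinguished of degree $e$. By Theorem \ref{thm:moment}, every function in $\mathcal{T}$ has its expectation in $\mathcal{M}$.

Call a set of polynomials $g$ \emph{detectable} if its indicator function lies in $\mathcal{T}$. Intersections of detectable sets are detectable. Suppose that, on a detectable set, $F\in\mathcal{T}$ takes only the values $P_1(q),\ldots,P_h(q)$, for fixed distinct $P_i\in\K$. Then the part where $F=P_1(q)$ is detectable: multiply the indicator function by $\prod_{i>1}(F-P_i)/(P_1-P_i)$. We refer to this as \emph{interpolation}.

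\begin{lem}\label{lem:h}
Let $g$ be any distinguished polynomial, and let $1\le j=\ell(\mu)<\deg g$. For a random distinguished polynomial $h$ of degree $j$,
$$N_\mu(g)=q^{|\mu|-j}\,\Pr\big(R/(g,h)\text{ has type }\mu\big).$$
\end{lem}

\begin{proof}
An ideal $I\in C_\mu$ contains $h$ with probability $|p(R/I)|^{-1}=q^{j-|\mu|}$, since the image of $h$ is uniform on $p(R/I)$. Suppose that $g,h\in I$ and that $I/(g)$ is principal. Then $h$ and a generator of $I/(g)$ generate the same nonzero ideal $(T^j)$ of $R/(g,p)$. So they differ by a unit, and $I=(g,h)$.
\end{proof}

\subsection{Prescribing the factorization}

Call $g$ \emph{special} if
$$g(ps)=p^e\prod_{c=1}^n\Big(Q_c(s)\prod_{i=1}^{n_c}(s-\beta_{c,i})\Big),$$
where:
\begin{itemize}
\item for each $c$, the $\beta_{c,i}\in W$ are congruent modulo $p^2$ and pairwise distinct modulo $p^3$;
\item their common residues $s_1,\ldots,s_n\in\F_q$ are distinct;
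\item $Q_c$ is a monic quadratic with reduction $(s-s_c)^2$, and $Q_c(\beta)\equiv pa_c\pmod{p^2}$ for some $a_c\in\F_q^\times$ and for one, hence every, lift $\beta$ of $s_c$.
\end{itemize}
The $Q_c$ are irreducible by Eisenstein's criterion. As the $n_c$ are distinct, $g$ determines the $s_c$ and $a_c$. The valuation of $\disc g$ depends only on $n$.

\begin{lem}\label{lem:special}
The set of special polynomials is detectable. The probability that $g$ is special with prescribed $s_c$ and $a_c$ is a nonzero element of $\K$, independent of these values.
\end{lem}

\begin{proof}
For a disc $D=\beta+p^{j+1}W\subset pW$, said to be of \emph{level} $j$, let $v(D)$ be the least valuation of a coefficient of $g(\beta+p^{j+1}s)$. Let $G_D$ be the reduction of $p^{-v(D)}g(\beta+p^{j+1}s)$. We form the usual tree of approximate roots. Its root is $pW$, and the children of $D$ are the subdiscs of the next level given by the roots of $G_D$ in $\F_q$.

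Suppose $D'$ is a child of $D$ belonging to a root of multiplicity $m$. Taylor expansion shows that the \emph{increment} $v(D')-v(D)$ is positive, and that
$$\deg G_{D'}\le v(D')-v(D)\le m.$$
In particular, each level has at most $e$ nodes, and $j<v(D)\le(j+1)e$ at level $j$.

If $\beta\in D$ lies in no child of $D$, then $\val g(\beta)=v(D)$. So for random $\beta\in pW$,
\begin{align}\label{eq:tree}
\sum_m\Pr(\val g(\beta)=m)\,Y^m=\sum_{j\ge0}q^{-j}\pi_j(Y).
\end{align}
Here $\pi_0=Y^{v(pW)}$, and for $j\ge1$, $\pi_j$ is the sum of $Y^{v(D')}-Y^{v(D)}$ over the nodes $D'$ of level $j$, with $D$ the parent of $D'$. By Lemma \ref{lem:h}, the coefficient of $Y^m$ is $q^{1-m}N_{(m)}(g)$. For fixed $m$, it is one of finitely many polynomials in $q^{-1}$. Interpolation, for $m\le4e$, shows that prescribing $\pi_0,\ldots,\pi_3$ defines a detectable set.

For special $g$ we have $\pi_0=Y^e$ and
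\begin{gather*}
\pi_1=\sum_c\big(Y^{e+1+n_c}-Y^e\big),\qquad\pi_2=\sum_c\big(Y^{e+1+2n_c}-Y^{e+1+n_c}\big),\\
\pi_3=\sum_cn_c\big(Y^{e+2+2n_c}-Y^{e+1+2n_c}\big).
\end{gather*}

Conversely, assume these four equalities. The first says that $g(ps)=p^eG(s)$ with $G\in W[s]$ monic. The second says that level 1 has $n$ nodes, with increments $n_c+1$; let $s_c$ be the corresponding roots of $G$ modulo $p$. Increments do not increase along a branch, and the $n_c$ are far apart. So no cancellation occurs in $\pi_2$ or $\pi_3$, and the contributions of different $c$ can be told apart. Hence the $c$-th node has exactly one child, with increment $n_c$, and this child has $n_c$ children.

The polynomial $G_D$ of this child has degree at most $n_c$, so its roots are simple. Hensel's lemma gives roots $\beta_{c,1},\ldots,\beta_{c,n_c}$ of $G$ as required. Write the monic factor of $G$ belonging to the residue $s_c$ as $Q_c\prod_i(s-\beta_{c,i})$. Then $Q_c$ contributes exactly 1 to the increment at level 1. It is not linear, for then its root would give a second child or a larger increment at level 2. So $\deg Q_c\ge2$, and the value of $e$ forces $\deg Q_c=2$ for all $c$. A contribution of exactly 1 now means $a_c\ne0$. Thus $g$ is special.

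Finally, for prescribed $s_c,a_c$, the set of admissible $(Q_c,\beta_{c,i})$ has measure
$$\prod_cq^{-3}\cdot q\cdot q(q-1)\cdots(q-n_c+1)\,q^{-3n_c}.$$
Multiplying the factors together is a map of degree $\prod_cn_c!$ onto the corresponding set of polynomials $G$. Its Jacobian is, up to sign, the product of the pairwise resultants, whose valuation depends only on $n$. This proves the last assertion.
\end{proof}

\subsection{Testing the factors}

For a monic $P\in W[s]$, let $\vartheta(P)$ be the number of monic quadratics $H$ over $W/p^2$ such that $P\equiv pu\pmod H$ for some unit $u$ of $W$.

\begin{lem}\label{lem:two}
If $P$ has degree $d\ge3$ and $g_1(T)=p^dP(T/p)$, then
$$N_{(d+1,d+1)}(g_1)=q^{2d-5}\vartheta(P).$$
\end{lem}

\begin{proof}
For $h$ distinguished of degree 2, write $g_1=hh'+r_0+r_1T$. Then $R/(g_1,h)$ has type $(d+1,d+1)$ if and only if $\val r_0=d+1\le\val r_1$. In that case $hh'\in\m^d$. The $\m$-adic order is additive, and is at most the degree for a distinguished polynomial, so $h\in\m^2$.

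The event $h\in\m^2$ has probability $q^{-1}$. Given this event, $H(s)=p^{-2}h(ps)$ is a random monic quadratic. The remainder of $P$ modulo $H$ is $p^{-d}r_0+p^{1-d}r_1s$, so the condition on $r_0,r_1$ is the one defining $\vartheta(P)$. Lemma \ref{lem:h} gives the value $q^{2d}\cdot q^{-1}\cdot q^{-4}\vartheta(P)$.
\end{proof}

The next lemma applies this test to all factors of $g$ of a given degree.

\begin{lem}\label{lem:far}
Let $3\le d<e$, and suppose $M\ge\val\disc g+d+2$. Let $\mu$ have two parts equal to $M+d+1$ and $d-2$ parts equal to $M$. Then
$$N_\mu(g)=(1-q^{-1})\sum_{g=g_1g_2}q^{\val\Res(g_1,g_2)}N_{(d+1,d+1)}(g_1),$$
where the sum is over the monic factors $g_1\in W[T]$ of degree $d$.
\end{lem}

\begin{proof}
For $h$ distinguished of degree $d$, let $r(h)\in W^d$ be the remainder of $g$ modulo $h$. If $R/(g,h)$ has type $\mu$, then $r(h)\in p^MW^d$, that is, $g\equiv hh'\pmod{p^M}$ for a monic $h'$. Comparing discriminants shows that $\delta=\val\Res(h,h')$ satisfies $2\delta\le\val\disc g<M$. By Hensel's lemma \cite[Ch.~4, \S3]{BS}, there is a factorization $g=g_1g_2$ with $g_1\equiv h$ and $g_2\equiv h'$ modulo $p^{\delta+1}$. Its resultant again has valuation $\delta$.

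Fix a factorization $g=g_1g_2$, with resultant of valuation $\delta$. The map $r$ is polynomial over $W$. Its derivative at $g_1$ is $\Delta\colon\epsilon\mapsto-\epsilon g_2\bmod g_1$, of determinant $\pm\Res(g_1,g_2)$. Hence $\epsilon\mapsto\Delta^{-1}r(g_1+\epsilon)$ is an isometry of $p^{\delta+1}W^d$ onto itself. In particular, the balls $g_1+p^{\delta+1}W^d$ belonging to different factors are disjoint. The $h$ in this ball with $r(h)\in p^MW^d$ have total probability $q^{d+\delta-dM}$. They are all congruent to $g_1$ modulo $p^{M-\delta}$, hence modulo $p^{d+2}$, and $r'=p^{-M}r(h)$ is uniform on $W^d$.

For such $h$, the module $R/(g,h)$ has type $\mu$ if and only if $R/(h,r')$ has type $(d+1,d+1)$. This holds if and only if $R/(g_1,r')$ has that type. The generators of a principal ideal of colength $2d+2$ in $R/(g_1)$ have measure $(1-q^{-1})q^{-2d-2}$. Now apply Lemma \ref{lem:h}, with $|\mu|=dM+2d+2$.
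\end{proof}

Let $g$ be special and $4\le d\le7$. A monic factor $P$ of $p^{-e}g(ps)$ contains $Q_c$ to a power $\varepsilon_c\in\{0,1\}$, together with some number $b_c$ of the factors $s-\beta_{c,i}$. If $P$ has degree $d$, then $\sum_c(2\varepsilon_c+b_c)=d$. There are $\prod_c\binom{n_c}{b_c}>0$ factors with given $(\varepsilon,b)$.

Call $c$ \emph{pure} if $(\varepsilon_c,b_c)=(1,0)$, and in that case put
$$t_c=a_c\prod_{k\ne c}(s_c-s_k)^{2\varepsilon_k+b_k}.$$
Let $y(\varepsilon,b)$ be the number of unordered pairs of pure indices $c\ne c'$ with $t_c=t_{c'}$.

\begin{lem}\label{lem:y}
For each $(\varepsilon,b)$, the special polynomials with a prescribed value of $y(\varepsilon,b)$ form a detectable set.
\end{lem}

\begin{proof}
We first compute $\vartheta(P)$. Let $\overline H$ be a monic quadratic divisor of the reduction of $P$. Write $P=H_0H_0'+pP_1$, where $H_0$ is a monic lift of $\overline H$. For $\deg\epsilon\le1$,
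$$P\equiv p(P_1-\epsilon H_0')\pmod{H_0+p\epsilon,\ p^2}.$$
So the contribution of $\overline H$ to $\vartheta(P)$ depends as follows on the greatest common divisor of $\overline H$ and $\overline{H_0'}$.
\begin{itemize}
\item If it is 1, the contribution is $q-1$.
\item If it is $s-s_c$, the contribution is $q$ when $\overline{P_1}(s_c)\ne0$, and zero otherwise.
\item If it is $\overline H$, the contribution is $q^2$ when $\overline{P_1}$ is a nonzero constant modulo $\overline H$, and zero otherwise.
\end{itemize}
At a common root $s_c$ of $\overline H$ and $\overline{H_0'}$, the value $\overline{P_1}(s_c)$ is the residue of $P(\beta)/p$, for any lift $\beta$ of $s_c$. This is $t_c\ne0$ if $c$ is pure. It is zero if $c$ is not pure, since then at least two factors of $P$ vanish at $s_c$ modulo $p$.

In the third case, $\overline H=(s-s_c)^2$ would make $s_c$ a root of multiplicity at least 4, so $c$ would not be pure. Thus this case contributes exactly when $\overline H=(s-s_c)(s-s_{c'})$, with $c\ne c'$ pure and $t_c=t_{c'}$. Consequently
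$$\vartheta(P)=\alpha_{\varepsilon,b}(q)+q^2y(\varepsilon,b),$$
where the polynomial $\alpha_{\varepsilon,b}$ has degree at most 1 and depends only on $(\varepsilon,b)$.

Next, $\val(\beta_{c,i}-\beta_{c,i'})=2$ and $\val Q_c(\beta_{c,i})=1$. So the factorization of $g$ given by $P$ has resultant of valuation
$$\delta(\varepsilon,b)=d(e-d)+\sum_c(2b_c+\varepsilon_c)n_c-\sum_c(2b_c^2-b_c+2\varepsilon_cb_c).$$
The last sum lies between 0 and 91, and $n_c=100^c$. Hence, for fixed $d$, different pairs $(\varepsilon,b)$ give values of $\delta$ that differ by at least 9.

By Lemmas \ref{lem:two} and \ref{lem:far}, there is a partition $\mu$ such that, for all special $g$,
$$N_\mu(g)=(1-q^{-1})q^{2d-5}\sum_{\varepsilon,b}\ \prod_c\binom{n_c}{b_c}\cdot q^{\delta(\varepsilon,b)}\big(\alpha_{\varepsilon,b}(q)+q^2y(\varepsilon,b)\big).$$
The right side is one of finitely many elements of $\K$, and this element determines every $y(\varepsilon,b)$ for the given $d$. Lemma \ref{lem:special} and interpolation complete the proof.
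\end{proof}

\subsection{The result}

Consider equations in $s_1,\ldots,s_n\in\F_q$ of the form
\begin{align}\label{eq:E}
\prod_{i=1}^u(s_c-s_{k_i})=\prod_{i=1}^u(s_{c'}-s_{k_i}),\qquad u\in\{2,3\},
\end{align}
with arbitrary, possibly repeated, indices.

\begin{prop}\label{prop:bool}
For any Boolean combination of equations {\rm(\ref{eq:E})} and equations $s_i=s_j$, the number of solutions in $\F_q^n$ belongs to $\mathcal{M}$.
\end{prop}

\begin{proof}
Split the solutions according to which coordinates coincide, merge the equal variables, and use inclusion--exclusion. It then suffices to count the solutions, with distinct coordinates, of a set of equations (\ref{eq:E}). For such tuples, an equation with $c=c'$, or with some $k_i\in\{c,c'\}$, is always true or always false. So we may assume that neither occurs.

Given $c\ne c'$ and $k_1,\ldots,k_u\notin\{c,c'\}$, with $u\in\{0,2,3\}$, let $\varepsilon$ be the indicator function of $\{c,c'\}$. Let $b_k$ be the number of $i$ with $k_i=k$. Then $d=4+u$, and $y(\varepsilon,b)=1$ if and only if
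$$a_c\prod_i(s_c-s_{k_i})=a_{c'}\prod_i(s_{c'}-s_{k_i}).$$
Using $u=0$ we can require $a_1=\cdots=a_n$, and then using $u=2,3$ we can require the given equations. By Lemma \ref{lem:y}, the resulting set of special polynomials is detectable, so its probability lies in $\mathcal{M}$. By Lemma \ref{lem:special}, this probability is a nonzero element of $\K$ times the number to be counted.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a finite system of polynomial equations over $\Z$. There exist finitely many pairs of partitions $(\lambda^i,\mu^i)$, rational functions $A_i\in\mathbb{Q}(z)$, and integers $q_0,r_0$ such that the following hold for every $r\ge r_0$.
\begin{enumerate}
\item[\rm(a)] For every odd prime power $q\ge q_0$,
$$|X(\F_q)|=\sum_iA_i(q)\cdot\big|\{I\in C_{\nu_r(\lambda^i,\mu^i)}\colon f_r\in I\}\big|.$$
\item[\rm(b)] For every odd prime $p\ge q_0$,
$$|X(\F_p)|=\sum_iA_i(p)\,B\big(\Gamma_{p,r}(\lambda^i,\mu^i),2p^r\big).$$
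\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop:maps} and \ref{prop:glue}, it suffices to show that $|X(\F_q)|\in\mathcal{M}$.

The conditions allowed in Proposition \ref{prop:bool} are invariant under affine transformations of $\F_q$. By adding two variables that are required to be distinct, and dividing the count by $q(q-1)$, we may therefore use the constants 0 and 1.

We can express addition. Indeed,
$$(x-v)(x-w)-(x'-v)(x'-w)=(x-x')(x+x'-v-w).$$
So if $x\ne x'$, the equation $x+x'=v+w$ is equivalent to an equation (\ref{eq:E}). The same holds by symmetry if $v\ne w$. In the remaining case it says $x=v$, since $q$ is odd.

We can also express squaring. Introduce variables equal to $-1$ and $-v$ by additive equations. Then
$$\prod_{w\in(x,-1,0)}(v-w)-\prod_{w\in(x,-1,0)}(-v-w)=2v(v^2-x).$$
So if $v\ne0$, the equation $x=v^2$ is equivalent to an equation (\ref{eq:E}). If $v=0$, it says $x=0$.

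Since $2xv=(x+v)^2-x^2-v^2$, the system $X$ can be rewritten with additions and squarings only, using auxiliary variables whose values are uniquely determined. Proposition \ref{prop:bool} now applies.
\end{proof}

\begin{cor}\label{cor}
There are partitions $\lambda,\mu$ such that, for every sufficiently large $r$, no finite set of rational functions contains, for each large prime $p$, a member whose value at $p$ is $B(\Gamma_{p,r}(\lambda,\mu),2p^r)$. In particular, this number is not PORC.

Likewise, for each fixed odd prime $p$, there are $\nu$ and $r$ such that the number of ideals in $C_\nu$ containing $f_r$ is not given by finitely many rational functions of $q=p^f$, as $f$ varies.
\end{cor}

\begin{proof}
Take for $X$ the equation $y^2=x^3-x$, and put $\tau(q)=q-|X(\F_q)|$, so that $|\tau(q)|\le2\sqrt q$. Suppose each $S(\lambda^i,\mu^i)$ occurring in the theorem were given by finitely many rational functions on some infinite set of values of $q$. Then so would be $\tau$, and the bound would force $\tau$ to be bounded on that set.

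For a prime $p\equiv1\pmod4$ we have $\tau(p)=\pm2u$, where $p=u^2+v^2$ and $u$ is odd \cite[Ch.~18]{IR}. Only $O(\sqrt x)$ primes up to $x$ have such a representation with $u$ bounded. So $\tau$ is unbounded on primes. For fixed $p$ we have $\tau(p^f)=\alpha^f+\overline\alpha^f$ with $|\alpha|=\sqrt p$, which is also unbounded. Propositions \ref{prop:maps} and \ref{prop:glue} give the two assertions.
\end{proof}

\begin{rmk}
Thus Problem \ref{prob} has no solution for odd $p$ by finitely many families of polynomial size for each shape of group. The growth of the rank with $p$ is necessary for the first part of Corollary \ref{cor}, by Example \ref{ex}. It is also necessary to prescribe the group and the valence together, in view of Lemma \ref{lem:cell} and Proposition \ref{prop:list}.

The partitions produced by the proof are very large, and we have not looked for a smallest example. The theorem does not decide whether the total number of ideals of $\Lambda_r/(p^k)$, summed over all types, is a polynomial in $q$ for fixed $p$, $r$ and $k$.
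\end{rmk}

\end{document}
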